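\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tH}{\tilde H}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ra}{\mathrm a}
\newcommand{\rp}{\mathrm p}

\begin{document}
\title{Edge modes and the $L^{-14}$ ground state splitting in non-integrable critical cluster Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the open quantum spin chain at the transition between the Ising ferromagnet and the cluster phase, with an arbitrary weak finite range interaction that respects spin flip and time reversal. We prove that its topological edge modes survive the interaction, although there is no bulk gap. Along an analytic critical line, the low energy spectrum converges to two copies of a spectrum of the Ising conformal field theory, and the two end spins have long range order. The ground state splitting, multiplied by $L^{14}$, converges to a limit that is generically non-zero. This establishes at weak coupling a prediction of Verresen, Thorngren, Jones and Pollmann. The proof uses a Grassmann representation of the trace twisted by the spin flip, and a convergent multiscale expansion in which boundary terms proportional to the equations of motion are removed at every scale.
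\end{abstract}

\tableofcontents

\section{Introduction}

The spin chain with Hamiltonian $-\sum Z_nZ_{n+1}-\sum Z_nX_{n+1}Z_{n+2}$ can be solved by free fermions. It lies at the critical point between the Ising ferromagnet and the cluster phase, and in the bulk it is unitarily equivalent to the critical transverse field Ising chain. The two models differ at the boundary. Here the end spins of an open chain commute with the Hamiltonian, so every level is exactly twofold degenerate. In fermionic variables there is one decoupled Majorana mode at each end, as in Kitaev's chain \cite{Kit}, but without a gap. This was observed in \cite{VJP}, see also \cite{MDH,SPV}, and the model has become a basic example of a gapless symmetry protected topological phase \cite{YXL}.

A generic perturbation destroys both the exact solution and the conservation of the end spins. For gapped chains it is known that Majorana edge modes can survive interactions \cite{KST,Koma}, and the general argument relies on the gap. At the critical point the edge mode couples to bulk excitations of arbitrarily low energy. Verresen, Thorngren, Jones and Pollmann \cite{VTJP} argued from conformal field theory that it survives nonetheless, provided that spin flip and time reversal are preserved. They predicted that the two ground states of a chain of length $L$ split by an amount of order $L^{-14}$, because the first allowed coupling that can split them has dimension $15/2$. This kind of perturbative analysis has since been extended to other models \cite{WTV}. To our knowledge there has been no proof, for generic interactions, even that the splitting is small compared with the bulk level spacing $1/L$.

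For the classical two-dimensional Ising model, universality under weak interactions has been proved for energy correlations in the plane and in cylinders \cite{GGM,AGG1,AGG2}, for boundary spin correlations \cite{CGG}, and recently for bulk spin correlations \cite{OAI}. These results identify the leading behavior of correlations, for boundary conditions that carry no zero mode. The present problem involves a boundary field of dimension zero, and an effect that is thirteen powers of $L$ smaller than the leading one.

In this work we prove the prediction of \cite{VTJP} for all sufficiently weak symmetric interactions, and we compute the amplitude of the splitting at lowest order.

\paragraph{The models.}
Let $X_n,Y_n,Z_n$, $1\le n\le L$, be the Pauli matrices on $(\mathbb C^2)^{\otimes L}$, and let $P=\prod_nX_n$. Fix a range $r$ and three Hermitian operators $\Phi,\Phi^-,\Phi^+$ on $r$ consecutive spins. We assume that they commute with the spin flip and are real in the $Z$ basis; the latter condition is time reversal symmetry. Let $W$ be the sum of all the translates of $\Phi$ that fit in the chain, of $\Phi^-$ acting on the first $r$ spins, and of $\Phi^+$ acting on the last $r$ spins. The Hamiltonian is
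\begin{equation}\label{H}
H=-\sum_{n=1}^{L-2}Z_nX_{n+1}Z_{n+2}-(1+\mu)\sum_{n=1}^{L-1}Z_nZ_{n+1}+\lambda W.
\end{equation}
We assume no reflection symmetry, self-duality or sign condition. The parameter $\mu$ will be tuned to the critical point. No boundary parameter is tuned.

Let $E_0\le E_1\le\cdots$ be the eigenvalues of $H$. Let $\Omega_0,\Omega_1,\dots$ be corresponding real orthonormal eigenvectors, chosen to be eigenvectors of $P$ too.

\paragraph{Main result.}
Let $x_0\le x_1\le\cdots$ list the numbers $\sum_{k\in S}(k-\frac12)$, where $S$ runs over the finite subsets of $\{1,2,\dots\}$ and each subset is counted \emph{twice}. Thus $x_0=x_1=0$ and $x_2=x_3=\frac12$. Let
\[
I=\frac{225\,\pi^{12}}{2^{14}}.
\]

\begin{theorem}\label{main}
Fix $\Phi,\Phi^\pm$ as above. There are $\lambda_0>0$ and real analytic functions $\mu_c,v,A,m$ on $(-\lambda_0,\lambda_0)$, with $\mu_c(0)=0$, $v(0)=2$ and $m(0)=1$, such that the following holds for $|\lambda|<\lambda_0$ and $\mu=\mu_c(\lambda)$.
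\begin{enumerate}
\item[(i)] For every $n$, $\ \lim_{L\to\infty}L(E_n-E_0)=\pi v(\lambda)\,x_n$.
\item[(ii)] For large $L$ the states $\Omega_0,\Omega_1$ have opposite eigenvalues of $P$, and
\[
\lim_{L\to\infty}L^{14}(E_1-E_0)=|A(\lambda)|.
\]
\item[(iii)] The end spins are ordered: $\lim_{L\to\infty}|\langle\Omega_0,Z_1\Omega_1\rangle\langle\Omega_1,Z_L\Omega_0\rangle|=m(\lambda)$, and
\[
\liminf_{L\to\infty}|\langle\Omega_i,Z_1Z_L\Omega_i\rangle|\ge2m(\lambda)-1,\qquad i=0,1.
\]
\item[(iv)] $A(\lambda)=I\,\mathcal G_-\mathcal G_+\lambda^2+O(\lambda^3)$, where $\mathcal G_\pm$ are non-zero linear functionals of $(\Phi,\Phi^-,\Phi^+)$. For $\Phi=Y_1Z_2Y_3Z_4+Z_1Y_2Z_3Y_4$ and $\Phi^\pm=0$ one has $|\mathcal G_\pm|=1$.
\end{enumerate}
\end{theorem}

Thus the splitting is always $O(L^{-14})$, and it is exactly of this order for small $\lambda\ne0$ if the interaction lies outside two hyperplanes. The example in (iv) is the quartic Majorana interaction of \cite[Eq.~(4)]{VJP}. There the numerical splitting, at a finite coupling, was fitted by an exponential. At weak coupling the theorem shows that the asymptotic law is a power.

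\paragraph{Outline of the proof and scope.}
At inverse temperature $\beta=L\log^2L$, the ratio $\Tr(Pe^{-\beta H})/\Tr e^{-\beta H}$ is essentially $\pm\beta(E_1-E_0)/2$. In Section~\ref{sec2} we write both traces as Grassmann expectations. In the twisted trace, the two edge modes must be supplied by the interaction. In Section~\ref{sec3} we integrate out the scales up to slightly below $L$, and in Section~\ref{sec4} we evaluate what is left.

The main difficulty is that the symmetries allow many couplings of the edge mode of dimension less than $15/2$. Each would give too large a splitting if it were estimated by its dimension. All of them are combinations of time derivatives and of terms containing the free equation of motion. We choose the scale decomposition so that the equation of motion is a Gaussian field of finite range, which can be integrated out completely in one step. This makes the removal of such redundant terms \cite{Weg} an exact operation with convergent bounds.

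Several ingredients come from earlier work. The identification of the coupling of dimension $15/2$ is due to \cite{VTJP}. The splitting of the effective potential into bulk and edge parts, with a gain from the boundary condition, follows \cite{AGG1,AGG2}. The treatment of the end spin as a linear Grassmann source with its own running coupling follows \cite{CGG}. Finite range decompositions and localization by Taylor expansion are as in \cite{Bry,BS}. We prove the estimates that we need. We do not treat strong interactions or chains with several zero modes at each end.

\section{Grassmann representation of the traces}\label{sec2}

Throughout, $\pm$ in front of an expression denotes a sign that may depend on $L$ and plays no role.

\subsection{Majorana variables}

Set $u_n=X_1\cdots X_{n-1}Z_n$ and $w_n=iX_1\cdots X_{n-1}Y_n$. These real matrices anticommute, $u_n$ is symmetric with $u_n^2=1$, and $w_n$ is antisymmetric with $w_n^2=-1$. Moreover $w_nu_{n+1}=Z_nZ_{n+1}$ and $w_nu_{n+2}=Z_nX_{n+1}Z_{n+2}$. Let $\ell=L-1$ and, for $1\le n\le\ell$,
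\[
c_{2n-1}=(-1)^nu_{n+1},\quad c_{2n}=(-1)^nw_n,\quad \gamma_-=u_1=Z_1,\quad\gamma_+=(-1)^Lw_L=\pm PZ_L.
\]
We call $\{2n-1,2n\}$ the \emph{cell} $n$, and we place $\gamma_-,\gamma_+$ at the \emph{ends} $x=0$ and $x=2\ell+1$. The whole family is denoted by $\psi_x$, and $\eta$ is the diagonal matrix with entries $\eta_x=\psi_x^2\in\{1,-1\}$. Define the real symmetric matrix $J$ by
\begin{equation}\label{J}
(Jc)_x=(-1)^x(c_{x+1}-c_{x-1}),\qquad c_0=c_{2\ell+1}=0,\qquad J\gamma_\pm=0.
\end{equation}
It anticommutes with $\eta$. Let
\[
Q_0=\sum_nc_{2n-1}c_{2n},\quad Q_1=\sum_nc_{2n-1}(Jc)_{2n-1},\quad Q_2=\sum_nc_{2n}(Jc)_{2n},\quad H_0=\tfrac12Q_2=-\tfrac12Q_1.
\]
Then $H=2H_0+\mu Q_0+\lambda W$ and $[H_0,\psi]=J\psi$. The one-particle energies of $H_0$, apart from the zero mode, are
\[
\epsilon_k=2\sin\frac{\pi(2k-1)}{4\ell+2},\qquad1\le k\le\ell.
\]
We shall work with
\begin{equation}\label{tH}
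\tH=H_0+\sum_{i=0}^2\nu_iQ_i+\tl W.
\end{equation}
Note that $H=v\tH$ if
\begin{equation}\label{par}
v=2/(1+2\nu_2-2\nu_1),\qquad\mu=v\nu_0,\qquad\lambda=v\tl.
\end{equation}

The operator $W$ is a real linear combination of even monomials in distinct $\psi$'s. Away from the ends it is invariant under translation by one cell, and near each end it is independent of $L$. Transposition multiplies an even monomial by $\prod(i\eta_x)$. Hence only monomials with $\prod(i\eta_x)=1$ occur in $\tH$.

\subsection{The two partition functions}

We now regard the $\psi_x(\tau)$ as Grassmann variables. We also use two constant Grassmann sources $\xi_\pm$, located at the ends, and an auxiliary field $\varphi_x(\tau)$, which will stand for $D\psi$, where
\[
D=\partial-J,\qquad\partial=\partial_\tau.
\]
A \emph{label} is one of $\xi_\pm$, $\partial^kJ^l\psi_x(\tau)$ or $\partial^kJ^l\varphi_x(\tau)$, with $k+l\le9$, and $l=0$ at the ends. Its \emph{dimension} is defined by
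\[
[c]=\tfrac12,\qquad[\gamma_\pm]=0,\qquad[\xi_\pm]=\tfrac{15}2,\qquad[\varphi_x]=[\psi_x]+1,
\]
with each $\partial$ or $J$ adding $1$. A \emph{monomial} is an anticommuting product of labels, and its dimension is the sum of theirs. A \emph{polynomial} is an integral of monomials against a finite measure; the degree may be unbounded when the norms below are finite. Time reversal acts as the automorphism
\[
\Theta:\quad\psi_x(\tau)\mapsto i\eta_x\psi_x(-\tau),\quad\varphi_x(\tau)\mapsto-i\eta_x\varphi_x(-\tau),\quad\xi_\pm\mapsto-i\gamma_\pm^2\,\xi_\pm,
\]
where $\gamma_\pm^2$ denotes the value of $\eta$ at the corresponding end. Each $\partial$ or $J$ contributes a further sign $-1$.

For an antisymmetric kernel $C$, let $\E_C$ be Gaussian convolution. It acts on a monomial by summing over the subsets of its labels and replacing the subset, with the usual sign, by the Pfaffian of $C$. The sources have zero covariance, and $\E_{C+C'}=\E_C\E_{C'}$. Let $\sigma_\pm$ be the odd derivation that maps $\gamma_\pm(\tau)$ to $1$ and all other labels to $0$. It generates constant shifts of $\gamma_\pm$, commutes with $\E_C$, and satisfies $\sigma_\pm^2=0$. Define
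\[
\langle F\rangle^\ra_C=\E_CF\big|_{\psi=\xi=0},\qquad\langle F\rangle^\rp_C=\E_C\,\sigma_-\sigma_+F\big|_{\psi=0}.
\]
The superscript $\sharp\in\{\ra,\rp\}$ refers to antiperiodic or periodic fields on the time circle of length $\beta$.

We shall use the following invariance. Let $1_\pm$ be the function that equals $1$ on the labels $\gamma_\pm(\tau)$ and $0$ on all other labels. Then
\begin{equation}\label{gauge}
\langle\cdot\rangle^\rp_C\ \text{ is unchanged if a kernel }\ f\otimes1_\pm-1_\pm\otimes f\ \text{ is added to }C.
\end{equation}
Indeed the addition multiplies $\E_C$ by $1+\partial_f\sigma_\pm$, for a derivation $\partial_f$, and $\sigma_\pm^2=0$.

The free propagator is
\[
G(\tau)=\frac2\beta\sum_\omega e^{i\omega\tau}(i\omega-J)^{-1}\eta,
\]
summed symmetrically over the antiperiodic or periodic frequencies. For $\gamma_\pm$ and $\sharp=\rp$ we omit $\omega=0$. Thus $DG=2\eta\delta$, except that in the latter case $DG=2\eta(\delta-1/\beta)$. The kernel $G$ is $\Theta$-invariant. For a small parameter $t$, let
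\[
V_0=-\int_0^\beta(\tH-H_0)(\psi(\tau))\,d\tau+t\sum_\pm\int_0^\beta\xi_\pm\gamma_\pm(\tau)\,d\tau.
\]

\begin{proposition}\label{rep}
Let $Z_0^\ra=2\prod_k2\cosh(\beta\epsilon_k/2)$ and $Z_0^\rp=2\prod_k2\sinh(\beta\epsilon_k/2)$. Then
\[
Z_0^\ra\langle e^{V_0}\rangle^\ra_G=\Tr e^{-\beta\tH},\qquad
Z_0^\rp\langle e^{V_0}\rangle^\rp_G=\pm\Tr(Pe^{-\beta\tH})\pm t^2\beta^2\,\xi_-\xi_+\,\mathcal K,
\]
where $\mathcal K=\beta^{-1}\int_0^\beta\Tr\big(Pe^{-(\beta-\tau)\tH}\gamma_-e^{-\tau\tH}\gamma_+\big)\,d\tau$.
\end{proposition}

\begin{proof}
Expand the traces in their Dyson series, which converge for fixed $L,\beta$. The first identity is the thermal Wick rule \cite{Gau}, by which time-ordered expectations for a quadratic Hamiltonian are Pfaffians of the two-point function.

For the second, write $P=\pm\gamma_-\gamma_+\prod_k(1-2n_k)$, where the $n_k$ are the occupation numbers of $H_0$. The trace of each term factors into a $c$ part and a $\gamma$ part. For the $c$ part, the factor $\prod_k(1-2n_k)$ amounts to shifting $\epsilon_k$ by $i\pi/\beta$, which gives the Wick rule with the periodic propagator. The $\gamma$ part vanishes unless each of $\gamma_\pm$ occurs an odd number of times. A time-ordered product of an odd number of factors $\gamma_\pm(\tau_i)$ equals $\gamma_\pm$ times $\E_{\eta\sgn}\sigma_\pm\prod_i\gamma_\pm(\tau_i)|_{\psi=0}$. To see this for ordered times, note that every Pfaffian in the last expression has the same value and that they occur with alternating signs. Finally, on $[0,\beta)$ the periodic propagator of $\gamma_\pm$ is $\eta(\sgn(\tau-\tau')-2(\tau-\tau')/\beta)$, which is equivalent to $\eta\sgn(\tau-\tau')$ by \eqref{gauge}.
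\end{proof}

\subsection{Scale decomposition of the propagator}

Let $M$ be a large integer, to be fixed depending only on $r$. Constants $C$ are independent of $M$, while constants $C_M$ may depend on it. None depends on the scale index $j$, on $L$ or on $\beta$. Distances are measured in the maximum norm. We always assume
\begin{equation}\label{range}
\beta\ge10L,\qquad M^{j+2}\le\ell/100.
\end{equation}

Let $G^\infty(\tau;x,y)$ be the propagator of $c$ for $\tau\in\mathbb R$ and $x,y\in\mathbb Z$. Its Fourier transform is a $2\times2$ matrix, smooth except at the origin, where it has a singularity of degree $-1$. Each derivative improves its decay at large frequency by one power. A dyadic decomposition and integration by parts give, with $z=(\tau,x-y)$,
\begin{equation}\label{decay}
|\partial^kJ^lG^\infty|\le C|z|^{-1-k-l}\qquad(|z|\ge C,\ k+l\le40).
\end{equation}
For $\gamma_\pm$ we put $G^\infty=\eta\sgn\tau$ and $z=(\tau,0)$.

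Let $\vartheta$ be smooth, even in each variable, equal to $1$ for $|z|\le\frac14$ and to $0$ for $|z|\ge\frac12$. For $j\ge1$ define
\[
F_j=\vartheta(z/M^j)\,G^\infty,\qquad C_0=F_1,\qquad C_j=F_{j+1}-F_j,\qquad\delta_j=D(G^\infty-F_j).
\]
Since $DG^\infty=0$ away from the origin, $\delta_j$ is supported in $|z|\le M^j$. Also $C_j$ vanishes for $|z|\le M^j/4$ if $j\ge1$.

These kernels are transferred to the finite system by summing over images. In time this means (anti)periodization. In space, $J$ and the kernels commute with the reflections $c_x\mapsto\eta_xc_{-x}$ and $c_x\mapsto-\eta_xc_{4\ell+2-x}$, where $\eta_x=(-1)^{x+1}$. Sequences invariant under both vanish at $0$ and $2\ell+1$, and are identified with sequences on the chain. We keep the same names for the transferred kernels, and set $G_{\ge0}=G$ and $G_{\ge j}=G-F_j$. Then
\begin{equation}\label{DG}
DG_{\ge j}=\delta_j\qquad(j\ge1),
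\end{equation}
except that $2\eta/\beta$ is subtracted for $\gamma_\pm$ when $\sharp=\rp$.

Write $\langle F\rangle_j^\sharp$ for $\langle F\rangle^\sharp_{G_{\ge j}}$ evaluated after substituting $\varphi=D\psi$. For $j\ge1$ let $\bar C_j$ be the joint covariance of $(\psi,\varphi)$ whose $\psi\psi$, $\varphi\psi$ and $\varphi\varphi$ entries are $C_j$, $\delta_j$ and $\delta_jD^{T}$. Set $\bar C_0=C_0$, and
\[
\E_jF=(\E_{\bar C_j}F)\big|_{\varphi=0}.
\]
The \emph{weight} of a label at scale $j$ is $M^{-jd}$, where $d$ is its dimension. For the labels of $\varphi$ we include an extra factor $M^{-20}$.

\begin{lemma}\label{cov}
\begin{enumerate}
\item[(a)] $\bar C_j$ is $\Theta$-invariant and vanishes between labels at distance more than $M^{j+1}$.
\item[(b)] There is $\Gamma=\Gamma(M)\ge1$ such that the Pfaffian of $\bar C_j$ on any $n$ labels is at most $\Gamma^n$ times the product of their weights. For $j=0$ we only allow labels $\psi_x(\tau)$.
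\item[(c)] For $j\ge1$, the covariance of $(\psi,D\psi)$ under $G_{\ge j}$ satisfies (b) with $C_M(\beta/M^j)^{1/2}$ in place of $\Gamma$.
\item[(d)] $\langle F\rangle^\sharp_j=\langle\E_jF\rangle^\sharp_{j+1}$ for every $F$ of bounded degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b) and (c) we use Gram's inequality: if the entries of an antisymmetric matrix are $\langle A_a,B_b\rangle$, its Pfaffian is at most $\prod_a(\|A_a\|\|B_a\|)^{1/2}$ in absolute value. After reflection, our kernels are translation invariant on the torus of sides $\beta$ and $4\ell+2$, with antiperiodic conditions in space. Splitting each Fourier coefficient into two factors of equal size gives a Gram representation.

Let $j\ge1$. Since $J$ is a first difference on each sublattice, \eqref{decay} shows that the entries of $\bar C_j$ are smooth on the scale $M^j$, and of the size given by the dimensions. Their support has diameter at most $2M^{j+1}$. Their Fourier coefficients are therefore summable against the powers of momentum produced by the labels, and (b) follows. By \eqref{DG}, the coefficients of $G_{\ge j}$ are those of $\delta_j$ multiplied by $(i\omega-J)^{-1}$. This has norm at most $\beta$, because $|J|\ge1/L$ for $c$ and $|\omega|\ge\pi/\beta$ for $\gamma_\pm$. This proves (c).

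For $j=0$ we use the time ordering, in the spirit of \cite{PS}. Subtract from $C_0$ the kernel $\eta_x\delta_{xy}\sgn(\tau)(1-|\tau|)_+$. The difference is Lipschitz with bounded support, so it has summable Fourier coefficients and a Gram bound. For times in $[0,\beta)$, the subtracted kernel is $\eta_x\sgn(\tau-\tau')\langle e_{x,\tau},e_{y,\tau'}\rangle$, where $e_{x,\tau}=\delta_x\otimes1_{[\tau,\tau+1]}$, plus image terms. The image terms are sums of scalar products of such vectors with their translates by $\beta$, so they have a Gram bound. For the main term, two equal labels give a zero Pfaffian. Otherwise, order the labels by time. Up to a phase, the Pfaffian is the normalized trace of the product of the Clifford generators associated with the unit vectors $e_{x,\tau}$, and so it is at most $1$. The constants in Pfaffian bounds add when kernels are added, which proves (b).

Part (d) is immediate for $j=0$. For $j\ge1$, by \eqref{DG} the covariance of $(\psi,D\psi)$ under $G_{\ge j}$ equals $\bar C_j$ plus a covariance whose only non-zero entry is the $\psi\psi$ entry $G_{\ge j+1}$. When $\sharp=\rp$ there is also a constant covariance between $\varphi$ and $\gamma_\pm(\tau)$, which can be dropped by \eqref{gauge}.
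\end{proof}

\section{Multiscale analysis}\label{sec3}

We construct potentials $V_j$ and constants $e_j$ such that
\begin{equation}\label{inv}
\langle e^{V_0}\rangle_0^\sharp=e^{\beta e_j}\langle e^{V_j}\rangle_j^\sharp.
\end{equation}
All objects will be analytic in $(\tl,t)$ near zero, and each Taylor coefficient of $V_j$ will have bounded degree. We read \eqref{inv} as an identity of power series in $(\tl,t)$. At the last scale both sides will be shown to be analytic in a polydisc independent of $L$ and $\beta$, so they agree there.

\subsection{Effective potentials and norms}

From scale $1$ on, we identify two polynomials if they agree as antisymmetric multilinear forms on smooth test values of $\psi,\varphi,\xi$. This lets us use the fundamental theorem of calculus in $\tau$, and \eqref{J} in $x$. The identification is compatible with products and with $\E_j$, $j\ge1$.

Put $\kappa=10^{-3}$ and $\rho_j=10\Gamma M^{\kappa j}$, and assume $M^\kappa\ge4$. For a monomial $\fm$ with $n$ labels, $\|\fm\|_j$ is $\rho_j^n$ times the product of their weights. We define $\|\fm\|'_j$ in the same way with $\rho_j/4$ in place of $\rho_j$. The norm of a representation of a polynomial is obtained by integrating against the total variation of its measure. These norms are submultiplicative.

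Let $s\ge2$ be an integer. A \emph{bulk term} of radius $s$, anchored at time $0$ and cell $n$, is an even polynomial in labels of the infinite chain with $|\tau|\le s$ and $|x-2n|\le s$. It contains no $\gamma_\pm$ or $\xi_\pm$. An \emph{edge term} of radius $s$, anchored at time $0$ and at one end, is an even polynomial in labels with $|\tau|\le s$ and within distance $s$ of that end. Times in a term range over $\mathbb R$, and the term is evaluated on (anti)periodic fields.

A monomial is \emph{normal} if undifferentiated $\gamma_\pm$ occur in it only at the anchor time. The norm of a term is the infimum over its representations by normal monomials located in its region. A normal monomial is \emph{charged} if it contains an undifferentiated $\gamma_\pm$ or a $\xi_\pm$, and \emph{neutral} otherwise. The neutral part of a term is obtained by substituting $\gamma_\pm(\tau)-\gamma_\pm(0)$ for $\gamma_\pm(\tau)$ and $0$ for $\xi_\pm$. So the splitting into neutral and charged parts does not depend on the representation, and the norms of the parts add.

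By Lemma~\ref{cov}(b),
\begin{equation}\label{gauss}
\|\E_jF\|'_j\le\|F\|_j.
\end{equation}
A normal monomial of dimension $d$ has $n\le2d+2$ labels. Hence
\begin{equation}\label{resc}
\|\fm\|_{j+1}=(4M^\kappa)^nM^{-d}\|\fm\|_j'\le M^{4\kappa-(1-4\kappa)d}\|\fm\|'_j.
\end{equation}
For a family $f=(f_s)$ of terms of radius $s$ we set
\[
\|f\|_j=M^{pj}\sum_se^{s/M^j}\|f_s\|_j,\qquad p=2\text{ for bulk terms},\quad p=1\text{ for edge terms}.
\]

Let $d(n)$ be the distance from $2n$ to the nearer end. The potentials have the form
\begin{equation}\label{V}
V_j=\int_0^\beta d\tau\Big[\sum_s\ \sum_{n:\,d(n)\ge2\max(s,M^{j+1})}f_{j,s}(\tau,n)+\sum_\pm\sum_sf^\pm_{j,s}(\tau)\Big],
\end{equation}
where the arguments indicate the anchor. All terms are $\Theta$-invariant, and
\[
f_j=U(\nu^{(j)})+K_j,\qquad f_j^\pm=g_j^\pm\,\gamma_\pm O_\pm+m_j^\pm\,\xi_\pm\gamma_\pm+K_j^\pm.
\]
The local terms displayed here have radius $2$. The term $-U(\nu)$ is the summand of $\sum_i\nu_iQ_i$ associated with one cell, and
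\[
O_-=c_1\,\partial^2c_1\,\partial^4c_1,\qquad O_+=c_{2\ell}\,\partial^2c_{2\ell}\,\partial^4c_{2\ell}.
\]
The potential $V_0$ has this form with $\nu^{(0)}=\nu$, $g_0^\pm=0$, $m_0^\pm=t$, and with $K_0$ the density of $-\tl W$. Everything near the ends that is not accounted for is put into $K_0^\pm$, with radius $4M$.

We use the abbreviations
\[
|\nu|_j=\rho_j^2(M^j|\nu_0|+|\nu_1|+|\nu_2|),\qquad k_j=\|K_j\|_j,\qquad h_j=\rho_j^4M^{-13j/2}\sum_\pm(|g_j^\pm|+|m_j^\pm|).
\]
Up to a constant, $|\nu|_j$ bounds $\|U(\nu)\|_j$, and $h_j$ bounds the norms of the local edge terms. Let $a_j$ and $b_j$ be the norms of the neutral and charged parts of $K^\pm_j$, summed over the two ends, and let
\[
z_j=|\nu^{(j)}|_j+k_j+a_j+b_j+h_j.
\]

\subsection{Localization and redundant terms}

The \emph{jets} at a bulk anchor are the labels $\partial^kJ^lc_x(0)$ with $x$ in the anchor cell. The jets at the left end are $\partial^kJ^lc_1(0)$, $\partial^k\gamma_-(0)$ and $\xi_-$, and similarly at the right end. A polynomial in the jets is called \emph{local}.

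\begin{lemma}\label{taylor}
Let $j\ge1$ and $d\in\{1,2,\frac{15}2\}$. Let $F$ be a term without $\varphi$, of radius $s\le M^{j+1}$. Then $F=\cL_dF+\cR_dF$, where $\cL_dF$ is local with monomials of dimension at most $d$, and $\cR_dF$ has a normal representation in the same region by monomials of dimension at least $d+\frac12$. Both representations have norm $\|\cdot\|_j'$ at most $C(1+s/M^j)^C\|F\|'_j$. The map $\cL_d$ is linear, commutes with $\Theta$, and preserves the neutral and charged parts.
\end{lemma}

\begin{proof}
Leave monomials of dimension more than $d$ unchanged. In any other monomial, move one label to the anchor by means of
\[
f(\tau)=f(0)+\int_0^\tau\partial f,\qquad f_{x+1}-f_{x-1}=(-1)^x(Jf)_x.
\]
At the left end, odd sites are moved to $x=1$, and even sites to $x=0$, where $J^lc$ vanishes by \eqref{J}. The right end is symmetric. Each move produces a jet (or zero) and monomials whose dimension is larger by one. It multiplies the norm by at most $C(1+s/M^j)$. After a bounded number of moves, every monomial is local or has dimension more than $d$.

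It remains to check that $\cL_dF$ does not depend on the representation. Each jet has a dual test function, polynomial in $\tau$ and in $x$ on each sublattice, on which this jet is $1$, all other jets are $0$, and all labels of larger dimension vanish identically. For example, at the left end take $\tau^kq_l/k!$, where $q_0$ is the indicator of the odd sites, $Jq_l=q_{l-1}$, and $q_l(1)=0$ for $l\ge1$. The remainder vanishes on tuples of these test functions of total dimension at most $d$. So the coefficients of $\cL_dF$ are the values of $F$ on such tuples. This also gives linearity and the commutation with $\Theta$.
\end{proof}

Call a local polynomial \emph{redundant} if each of its monomials contains a label of $\varphi$. The next lemma contains the counting that was done in conformal field theory in \cite{VTJP}.

\begin{lemma}\label{alg}
Let $p$ be an even $\Theta$-invariant local polynomial without $\varphi$. The following identities hold after substituting $\varphi=D\psi$.
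\begin{enumerate}
\item[(a)] In the bulk, if all dimensions in $p$ are at most $2$, then $p=\mathrm{const}+U(\nu)+R$.
\item[(b)] At an end, if $p$ is neutral with dimensions at most $1$, then $p$ is constant.
\item[(c)] At an end, if $p$ is charged with dimensions at most $\frac{15}2$, then
\[
p=g\,\gamma_\pm O_\pm+m\,\xi_\pm\gamma_\pm+\partial q+R.
\]
\end{enumerate}
Here $q$ is local, and $R$ is redundant and $\Theta$-invariant. The terms on the right depend on $p$ through fixed real linear maps which preserve degree and dimension.
\end{lemma}

\begin{proof}
(a) A cell has two sites, so there is no quartic monomial of dimension $2$. The invariant quadratic monomials are $c_{2n-1}c_{2n}$, $c_x(Jc)_x$ and $c_x\partial c_x=c_x(Jc)_x+c_x\varphi_x$.

(b) The only non-constant candidate is the square of $c_1$, or of $c_{2\ell}$, which is zero.

(c) Consider the left end. The only even monomial with $\xi_-$ is $\xi_-\gamma_-$. Modulo redundant polynomials we have $\partial^k\gamma_-\equiv0$ for $k\ge1$, and $\partial^kJ^lc_1\equiv\chi_{k+l}$, where $\chi_k=\partial^kc_1$. These substitutions respect $\Theta$, degree and dimension, and $\partial$ maps redundant polynomials to redundant ones. It remains to consider
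\[
\gamma_-\chi_{k_1}\cdots\chi_{k_n},\qquad n\text{ odd},\quad k_1<\dots<k_n.
\]
This monomial has dimension $n/2+\sum k_i$, and $\Theta$ multiplies it by $i^{n+1}(-1)^{\sum k_i}$. For $n\ge5$ the dimension is at least $\frac{25}2$. For $n=1$, invariance forces $k_1$ to be odd, and $\gamma_-\chi_{k_1}\equiv\partial(\gamma_-\chi_{k_1-1})$. For $n=3$, invariance and the bound on the dimension force $\sum k_i\in\{4,6\}$. Writing $(abc)=\gamma_-\chi_a\chi_b\chi_c$, we have
\[
\partial(012)\equiv(013),\qquad\partial(014)\equiv(015)+(024),\qquad\partial(023)\equiv(123)+(024).
\]
So only $(024)=\gamma_-O_-$ is left. At the right end $i$ is replaced by $-i$, which changes nothing for even monomials.
\end{proof}

\subsection{One step of the expansion}

We have $\E_je^{V_j}=\exp\sum_{n\ge1}\frac1{n!}\E_j^T(V_j;\dots;V_j)$, where $\E_j^T$ denotes the joint cumulant. Expand each $V_j$ in terms. We call a contribution with $n$ terms a \emph{cluster}, and its first term the \emph{root}. If the radii are $s_1,\dots,s_n$, the \emph{size} of the cluster is
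\[
S=s_1\quad(n=1),\qquad S=\sum_i(2s_i+M^{j+1})\quad(n\ge2).
\]
Lift the anchor times to $\mathbb R$ so that they are nearest to that of the root. By Lemma~\ref{cov}(a), a cluster with non-zero cumulant lies within distance $S$ of the anchor of its root. We assign clusters to $V_{j+1}$ as follows.

\begin{enumerate}
\item If the root is a bulk term anchored in a cell with $d(\cdot)\ge2\max(S,M^{j+2})$, the cluster is a bulk term of radius $S$ with the same anchor.
\item If the cluster is a single edge term, it remains an edge term of the same radius.
\item Every other cluster is an edge term of radius $3\max(S,M^{j+2})$, anchored at the time of the root and at the end nearest to it.
\end{enumerate}

In case 1, every cluster of the infinite plane with this root and size consists of terms present in \eqref{V}. It contains no edge term, and no image contributes to its covariances, by \eqref{range}. Thus the new bulk terms are the ones computed in the infinite plane.

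Next we treat the clusters with $n=1$ in cases 1 and 2. For $j\ge1$, $\E_j$ leaves $U$, $\gamma_\pm O_\pm$ and $\xi_\pm\gamma_\pm$ unchanged, since $C_j$ vanishes near the origin. For the terms $F$ of $K_j$ or $K_j^\pm$ with radius $s\le M^{j+1}$, apply Lemmas~\ref{taylor} and~\ref{alg} to $\E_jF$. We take $d=2$ in the bulk, $d=1$ for the neutral part and $d=\frac{15}2$ for the charged part. Then:
\begin{itemize}
\item constants are moved to $e_{j+1}$;
\item the coefficients $\nu,g,m$ are added to $\nu^{(j)},g_j^\pm,m_j^\pm$;
\item $\partial q$ is dropped, since its integral over the time circle is zero;
\item $\cR_d\E_jF$ and the redundant polynomial $R$, written in terms of $\varphi$, are put into $K_{j+1}$ or $K_{j+1}^\pm$.
\end{itemize}
All bulk terms of radius at most $M^{j+1}$ are kept on the same set of cells, so $\nu^{(j+1)}$ does not depend on the cell. For $j=0$, where $\E_0U$ is $U$ plus a constant, we only remove the constants. All the remaining contributions go into $K_{j+1}$ and $K_{j+1}^\pm$.

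These rules preserve $\Theta$-invariance, and they give \eqref{inv} by Lemma~\ref{cov}(d). They are also local. Apart from the extracted local polynomials, which come from terms of radius at most $M^{j+1}$, a new term is built from terms and covariances inside its own region. By induction, the edge terms of radius at most $\ell/10$ do not depend on $\ell$, $\beta$ or $\sharp$, except that $\xi=0$ when $\sharp=\ra$. In particular,
\begin{equation}\label{indep}
g_j^\pm,\ m_j^\pm\text{ do not depend on }L,\beta,\qquad e_j\text{ does not depend on }\beta,\sharp.
\end{equation}

\begin{lemma}\label{nonlin}
If $z_j\le1/C_M$, the sum of the clusters with $n\ge2$ converges. In the norms at scale $j+1$, its bulk part is at most $C_M(|\nu^{(j)}|_j+k_j)^2$, its edge part is at most $C_Mz_j^2$, and its charged edge part is at most $C_Mz_j(b_j+h_j)$.
\end{lemma}

\begin{proof}
Choose nearly optimal representations, and consider even monomials $\fm_1,\dots,\fm_n$. Let $\mathsf G$ be the graph in which two of them are adjacent if they have labels within distance $M^{j+1}$. Let $T(\mathsf G)$ be its number of spanning trees. Then
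\begin{equation}\label{cum}
\|\E_j^T(\fm_1;\dots;\fm_n)\|_j'\le2^{n-1}T(\mathsf G)\prod_i\|\fm_i\|_j'',
\end{equation}
where $\|\cdot\|_j''$ is defined with $\rho_j/4+\Gamma$ in place of $\rho_j$.

For random variables this bound is in \cite[Section~9]{FMN}, and the same proof works here. Write the cumulant as a sum over partitions, and factor each expectation over the connected components of its block. The coefficient of a partition $\pi$ into connected blocks is $\sum(-1)^{|\mathsf H|}$, summed over the connected spanning subgraphs $\mathsf H$ of the contracted graph $\mathsf G/\pi$. By Penrose's inequality \cite{Pen}, this is at most $T(\mathsf G/\pi)$ in absolute value. A spanning tree of $\mathsf G/\pi$, together with one in each block, gives a spanning tree of $\mathsf G$ with edges in two colors, from which $\pi$ can be recovered. Hence $\sum_\pi T(\mathsf G/\pi)\le2^{n-1}T(\mathsf G)$. Lemma~\ref{cov}(b) now gives \eqref{cum}.

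We pass to the norm at scale $j+1$. The cumulant has at most $2n$ undifferentiated $\gamma$'s in each monomial, and the norm of every other label decreases. So this costs a factor $C_M^n$. To make the monomials normal, order the times of the undifferentiated $\gamma$'s at each end and use
\[
\gamma(\tau_1)\cdots\gamma(\tau_p)=\Big(\gamma(0)+\int_0^{\tau_1}\partial\gamma\Big)\prod_{i=2}^p\int_{\tau_{i-1}}^{\tau_i}\partial\gamma.
\]
Since $1+y\le e^y$, this costs at most $e^{6S/M^{j+1}}$ for the two ends together. The exponential weight of the new radius is at most $C_Me^{3S/M^{j+1}}$. In case 3, a bulk root has at most $C_MM^je^{S/M^{j+1}}$ possible cells; the factor $M^j$ is the difference between the bulk and edge normalizations. For $M\ge40$, the product of the exponential factors is at most $C_M^n\prod_ie^{s_i/(2M^j)}$.

Give each monomial of a term of radius $s$ the mass $e^{s/(2M^j)}\|\fm\|_j$. The total mass of the monomials of $V_j$ adjacent to a given label is at most $C_Mz_j$. Indeed, the anchors that can contribute have measure at most $C(s+M^{j+1})^2$ in the bulk and $C(s+M^{j+1})$ at the ends, and the other half of the exponential weight absorbs these powers.

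Fix a tree, rooted at the root of the cluster, and sum over its vertices starting from the leaves. A vertex with $p$ labels and $d$ children produces a factor $p^d\le d!\,e^p$. The factor $e^p$ is absorbed by the norm, since $e(\rho_j/4+\Gamma)\le\rho_j$. There are at most $(n-1)!/\prod_id_i!$ trees with given numbers $d_i$ of children, and at most $4^n$ choices of the $d_i$. Hence the clusters with $n$ terms contribute at most $(C_Mz_j)^{n-1}$ times $C_M$ times the norm of the family of the root. This proves the second bound. The first follows in the same way, since only bulk terms occur in it.

A cluster with a charged part contains a charged term, which is an edge term. We root the tree at that term instead, at the cost of a factor $n$. By time translation invariance it does not matter which anchor time is held fixed. This gives the third bound.
\end{proof}

\begin{proposition}\label{step}
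Let $M$ be large, $j\ge1$ and $z_j\le1/C_M$. Then
\[
\nu^{(j+1)}=\nu^{(j)}+\Lambda_jK_j,\qquad K_{j+1}=T_jK_j+N_j(\nu^{(j)},K_j),
\]
where $\Lambda_j,T_j$ are linear, $N_j$ is analytic, and
\begin{equation}\label{bulk}
|\Lambda_jK_j|_j\le Ck_j,\qquad\|T_jK_j\|_{j+1}\le M^{-1/2}k_j,\qquad\|N_j\|_{j+1}\le C_M(|\nu^{(j)}|_j+k_j)^2.
\end{equation}
At the ends,
\begin{align}
a_{j+1}&\le M^{-1/4}(a_j+b_j)+C_M(|\nu^{(j)}|_j+k_j+z_j^2),\label{a}\\
b_{j+1}&\le M^{-6.9}b_j+C_Mz_j(b_j+h_j),\label{b}\\
|g^\pm_{j+1}-g^\pm_j|&+|m^\pm_{j+1}-m^\pm_j|\le CM^{13j/2}b_j.\label{g}
\end{align}
For $j=0$ the couplings do not change, $K_1$ is the sum of a term linear in $\tl$ and an analytic term of second order in $(\tl,\nu)$, and $a_1+b_1\le C_M(|\tl|+|\nu|_0+|t|)$.
\end{proposition}

\begin{proof}
The terms of second and higher order were bounded in Lemma~\ref{nonlin}. A single bulk term that falls under case 3 is neutral. Counting its cells as in that proof, we get the contribution $C_M(|\nu^{(j)}|_j+k_j)$ to \eqref{a}.

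For the other linear terms we use \eqref{gauss} and \eqref{resc}. The normalization of a family contributes $M^2$ in the bulk and $M$ at an end. If $s>M^{j+1}$, the change of the exponential weight gains $e^{-(M-1)}$, which is smaller than any required power of $M$.

If $s\le M^{j+1}$, the change of the weight absorbs the factor $(1+s/M^j)^C$ of Lemma~\ref{taylor}. The remainders have dimension at least $3$ in the bulk, where dimensions are integers. At the ends they have dimension at least $\frac32$ in the neutral case and at least $8$ in the charged case. By \eqref{resc}, the respective factors are at most
\[
CM^{-0.98},\qquad CM^{-0.49},\qquad CM^{-6.96}.
\]
A redundant polynomial has the extra weight $M^{-20}$, so its factor is at most $CM^{-17}$. Note also that $\E_j$ maps neutral terms to neutral terms. For large $M$ this proves the bounds on $T_j$, $a_{j+1}$ and $b_{j+1}$.

The bounds on the extracted coefficients follow from Lemmas~\ref{taylor} and~\ref{alg}, since $\gamma_\pm O_\pm$ and $\xi_\pm\gamma_\pm$ have dimension $\frac{15}2$. For $j=0$ no contraction is claimed, and \eqref{gauss}, \eqref{resc} and Lemma~\ref{nonlin} suffice.
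\end{proof}

We now fix $M$.

\subsection{Flow of the running couplings}

\begin{proposition}\label{flow}
There is an analytic function $\nu(\tl)$ near $0$, real for real $\tl$ and with $\nu(0)=0$, such that the following holds. If $\nu^{(0)}=\nu(\tl)$ and $\varepsilon=\max(|\tl|,|t|)$ is small, then for all $j\ge1$ satisfying \eqref{range},
\[
z_j\le C_M\varepsilon M^{-j/5},\qquad b_j\le C_M\varepsilon M^{-6.6j}.
\]
The limits $g^\pm(\tl)=\lim_jg_j^\pm$ and $m^\pm(\tl)=\lim_jm_j^\pm/t$ exist. They are analytic, real for real $\tl$ and independent of $t$, and $g^\pm(0)=0$, $m^\pm(0)=1$.
\end{proposition}

\begin{proof}
The bulk flow is closed and is defined in the infinite plane for all $j$. Consider the Banach space of sequences $K=(K_j)_{j\ge1}$ of $\Theta$-invariant bulk families, with norm $\sup_jM^{j/4}\|K_j\|_j$. Given $K$, define
\[
\nu^{(j)}=-\sum_{i\ge j}\Lambda_iK_i,\qquad\nu^{(0)}=\nu^{(1)}.
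\]
Since $|\cdot|_j$ increases with $j$, \eqref{bulk} gives $|\nu^{(j)}|_j\le CM^{-j/4}\|K\|$. Map $K$ to the sequence whose first entry is the output of step $0$, and whose entry $j+1$ is $T_jK_j+N_j(\nu^{(j)},K_j)$. This map is the sum of a term linear in $\tl$, a linear map of $K$ of norm at most $M^{-1/4}$, and an analytic term of second order in $(\tl,K)$. By Cauchy's estimate it is a contraction on a ball of radius $C_M|\tl|$. Its fixed point is analytic in $\tl$ and solves the flow equations, with
\[
|\nu^{(j)}|_j+k_j\le C_M|\tl|M^{-j/4}.
\]

For the ends, we prove by induction that
\[
b_j\le B\varepsilon M^{-6.6j},\qquad|g_j^\pm|+|m_j^\pm|\le B'\varepsilon,\qquad a_j\le B''\varepsilon M^{-j/5}.
\]
Choose $B$ from the bound at $j=1$. Then choose $B'$ by summing \eqref{g}, and $B''$ from the linear terms of \eqref{a}, using $M^{-1/4}<M^{-1/5}$. Under the inductive hypothesis, $h_j=O(\varepsilon M^{-6.496j})$ and $z_j=O(\varepsilon M^{-j/5})$. The nonlinear terms in \eqref{a} and \eqref{b} are then $O(\varepsilon^2M^{-2j/5})$ and $O(\varepsilon^2M^{-6.69j})$. They are absorbed when $\varepsilon$ is small, which closes the induction.

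By \eqref{indep}, the couplings are defined for all $j$ by taking $L$ large. By \eqref{g}, their increments are $O(\varepsilon M^{-j/10})$, so the limits exist and are analytic. Each $\xi_\pm$ carries one factor $t$, so $g_j^\pm$ and $m_j^\pm/t$ do not depend on $t$. At $\tl=0$ the potential consists of the sources alone, and it does not flow. All operations have real coefficients.
\end{proof}

Since $\nu(0)=0$, the map $\tl\mapsto\lambda$ in \eqref{par} has an analytic inverse near $0$. This defines $v(\lambda)$ and $\mu_c(\lambda)$. We set
\begin{equation}\label{Am}
A(\lambda)=2vI\,g^-g^+,\qquad m(\lambda)=m^-m^+.
\end{equation}

\section{Spectrum and edge correlations}\label{sec4}

In this section $\tl$ is small and real, $t\ne0$ is small and fixed, and $o(1)$ refers to $L\to\infty$.

\begin{proposition}\label{final}
There is a real number $e=e(L)$ such that, uniformly for $10L\le\beta\le L\log^2L$,
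\begin{equation}\label{Za}
\Tr e^{-\beta\tH}=e^{\beta e}Z_0^\ra\,(1+o(1)).
\end{equation}
For $\beta=L\log^2L$,
\begin{align}
\Tr(Pe^{-\beta\tH})&=\pm e^{\beta e}Z_0^\rp\,\beta L^{-14}\big(Ig^-g^++o(1)\big),\label{Zp}\\
\mathcal K&=\pm e^{\beta e}Z_0^\rp\,\big(m^-m^++o(1)\big).\label{K}
\end{align}
\end{proposition}

\begin{proof}
Define $N$ by $M^N\le L^{1-\kappa/2}<M^{N+1}$, and let $e=e_N$. For large $L$, \eqref{range} holds for $j\le N$, and $X:=\beta/M^N\le L^\kappa$. The constant in Lemma~\ref{cov}(c) is $O(L^{\kappa/2})$, which is less than $\rho_N$. Therefore
\[
\big\|\E_{G_{\ge N}}F(\psi,D\psi)|_{\psi=0}\big\|_N\le\|F\|_N.
\]
Adding up the norms of all terms in \eqref{V} gives
\[
\|V_N\|_N\le CX^2z_N=O(X^2M^{-N/5})=o(1).
\]
These bounds hold for complex $(\tl,t)$ in a fixed polydisc, so \eqref{inv} is an identity of analytic functions there. Together with Proposition~\ref{rep}, they prove \eqref{Za}.

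In the periodic case,
\[
\sigma_-\sigma_+e^{V_N}=\big(\sigma_-\sigma_+V_N\pm\sigma_-V_N\,\sigma_+V_N\big)e^{V_N}.
\]
A term containing both $\gamma_-$ and $\gamma_+$ has radius at least $2\ell$. So $\|\sigma_-\sigma_+V_N\|_N=O(X\exp(-L^{\kappa/2}))$. Moreover,
\[
\sigma_\pm V_N=\int_0^\beta(g_N^\pm O_\pm-m_N^\pm\xi_\pm)\,d\tau+R_\pm.
\]
The integral has norm $O(X\rho_N^3M^{-13N/2})$, and $\|R_\pm\|_N\le Xb_N=O(XM^{-6.6N})$. Consequently
\begin{equation}\label{lead}
\langle e^{V_N}\rangle_N^\rp=\pm g_N^-g_N^+\,\mathcal O\pm\beta^2m_N^-m_N^+\,\xi_-\xi_++R,\qquad\|R\|_N=O(X^4M^{-13.09N}),
\end{equation}
where $\mathcal O$ is the Gaussian expectation of $\int O_-\int O_+$ with covariance $G_{\ge N}$. The part of $R$ without sources is $O(L^{-13.07})=o(\beta L^{-14})$. Its coefficient of $\xi_-\xi_+$ is $O(X^4M^{1.91N})=o(\beta^2)$. This proves \eqref{K}, and it remains to compute $\mathcal O$.

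The function $G_{\ge N}(\tau;x,x)$ is odd in $\tau$, so its even derivatives vanish at $0$. Hence there are no contractions within $O_-$ or within $O_+$. Between the two ends, $G_{\ge N}=G$. Since $J$ is tridiagonal with entries $\pm1$ next to the diagonal, the Fourier coefficient of $G(\tau;1,2\ell)$ is, up to an overall sign,
\[
\hat G(\omega)=\frac2{\prod_k(\omega^2+\epsilon_k^2)}=\frac{2\cosh q}{\cosh((2\ell+1)q)},\qquad\omega=2\sinh q.
\]
By Wick's rule and the Cauchy--Binet formula,
\[
\pm\mathcal O=\beta\int_0^\beta\det\big[\partial^{2a+2b}G(\tau;1,2\ell)\big]_{a,b=0}^2\,d\tau
=\pm\frac1{6\beta}\sum_{\omega_1+\omega_2+\omega_3=0}\ \prod_{a<b}(\omega_a^2-\omega_b^2)^2\prod_a\hat G(\omega_a).
\]
Put $\omega=y/\ell$. Then $\hat G(y/\ell)\to2\sech y$, and $\hat G(y/\ell)\le4(1+|y|/40)^{-40}$ for $\ell\ge20$. The mesh $2\pi\ell/\beta$ tends to zero. By dominated convergence, $|\mathcal O|/(\beta\ell^{-14})$ tends to
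\begin{equation}\label{I}
\frac1{3\pi^2}\int_{y_1+y_2+y_3=0}\ \prod_{a<b}(y_a^2-y_b^2)^2\prod_a\sech y_a\ dy_1\,dy_2>0.
\end{equation}
This integral equals $I$, see Appendix~\ref{app}. Now \eqref{Zp} follows from \eqref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)--(iii)]
Let $\tilde E_n=E_n/v$ be the eigenvalues of $\tH$, and let $E_*=-e-\frac12\sum_k\epsilon_k$. For fixed $y\ge10$, \eqref{Za} with $\beta=yL$ gives
\begin{equation}\label{lap}
\sum_ne^{-yL(\tilde E_n-E_*)}\longrightarrow2\prod_{k\ge1}\big(1+e^{-\pi y(k-1/2)}\big)=\sum_ne^{-\pi yx_n}.
\end{equation}
In particular $L(\tilde E_0-E_*)$ is bounded below. By the continuity theorem \cite[XIII.1, Theorem~2a]{Fel}, measures on a half-line converge vaguely if their Laplace transforms converge for all sufficiently large arguments. Thus $L(\tilde E_n-E_*)\to\pi x_n$ for every $n$, which proves (i).

Shift the energy so that $\tilde E_0=0$. Since $x_2>0$, (i) and \eqref{lap} imply, for some $c>0$ and all large $L$,
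\begin{equation}\label{tail}
\sum_{n\ge2}e^{-\tau\tilde E_n}\le Ce^{-c\tau/L}\qquad(\tau\ge20L).
\end{equation}
Now take $\beta=L\log^2L$. The right side of \eqref{tail} at $\tau=\beta$ is smaller than any power of $L$, and $Z_0^\rp/Z_0^\ra\to1$. By \eqref{Za} and \eqref{Zp},
\[
\frac{|\Tr(Pe^{-\beta\tH})|}{\Tr e^{-\beta\tH}}=\beta L^{-14}\big(I|g^-g^+|+o(1)\big).
\]
If $\Omega_0$ and $\Omega_1$ had the same parity, the left side would be close to $1$. So their parities are opposite, and the left side equals $\tanh(\beta\tilde E_1/2)$ up to an error smaller than any power of $L$. Hence $L^{14}\tilde E_1\to2I|g^-g^+|$, which is (ii) by \eqref{Am}.

For (iii), the integrand in $\mathcal K$ is bounded by $\Tr e^{-\beta\tH/2}\le C$. We may therefore restrict the average to $L\log L\le\tau\le\beta-L\log L$, with an error $o(1)$. In this range, by \eqref{tail} and (ii), both exponentials can be replaced by the projection onto $\Omega_0,\Omega_1$. The operators $\gamma_\pm$ reverse the parity, $\gamma_-=Z_1$ is real symmetric, and $\gamma_+=\pm PZ_L$ is real antisymmetric. So the two remaining terms are equal, and
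\[
\mathcal K=\pm2\,\alpha_-\alpha_++o(1),\qquad\alpha_-=\langle\Omega_0,Z_1\Omega_1\rangle,\quad\alpha_+=\langle\Omega_1,Z_L\Omega_0\rangle.
\]
Since $\Tr e^{-\beta\tH}\to2$, \eqref{Za} and \eqref{K} give $|\alpha_-\alpha_+|\to m(\lambda)$. Finally, decompose the unit vectors $Z_1\Omega_i$ and $Z_L\Omega_i$ along $\Omega_{1-i}$ and its orthogonal complement. This gives
\[
|\langle\Omega_i,Z_1Z_L\Omega_i\rangle|\ge|\alpha_-\alpha_+|-\sqrt{(1-\alpha_-^2)(1-\alpha_+^2)}\ge2|\alpha_-\alpha_+|-1.\qedhere
\]
\end{proof}

\appendix
\section{Lowest order computation of the amplitude}\label{app}

We prove Theorem~\ref{main}(iv) and evaluate \eqref{I}.

Let $\mathcal G_\pm$ be the derivative of $g^\pm$ at $\tl=0$. At first order only the linear maps of Section~\ref{sec3} act, and neutral terms do not produce charged ones. So $\mathcal G_\pm$ is a linear functional of the part of $W$ that contains $\gamma_\pm$. Since $\tl=\lambda/2+O(\lambda^2)$ and $v(0)=2$, \eqref{Am} gives $A=I\mathcal G_-\mathcal G_+\lambda^2+O(\lambda^3)$.

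In the example, $\Phi=-u_1u_2u_3u_4-w_1w_2w_3w_4$. The only monomial of $W$ containing $\gamma_-$ is $\pm\gamma_-c_1c_3c_5$. By \eqref{J},
\[
c_3=c_1-(J^2c)_1,\qquad c_5=c_1-3(J^2c)_1+(J^4c)_1.
\]
Hence $c_1c_3c_5=-c_1(J^2c)_1(J^4c)_1$, which is $-O_-$ plus a redundant polynomial. The step $j=0$ adds only monomials of lower degree. The step $j=1$ extracts the coefficient of $\gamma_-O_-$ and leaves the redundant part, whose degree is lowered by $\E_2$. The linear maps never raise the degree, so nothing else contributes to $g^-$ at first order. Thus $|\mathcal G_-|=1$, and the right end is treated in the same way. In particular the two functionals are non-zero.

For \eqref{I}, note that $\int\frac{dy}{2\pi}e^{iy\tau}\,2\sech y=\sech(\pi\tau/2)$. Reversing the Cauchy--Binet formula, \eqref{I} equals
\[
\Big(\frac\pi2\Big)^{11}\int_{\mathbb R}\det\big[\partial^{2a+2b}\sech\tau\big]_{a,b=0}^2\,d\tau.
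\]
With $s=\sech\tau$ one has $\partial^2s^n=n^2s^n-n(n+1)s^{n+2}$, and the determinant is
\[
2304\,s^9\,(-64+256s^2-340s^4+149s^6).
\]
Using $\int s^{2n+1}d\tau=\pi4^{-n}\binom{2n}n$, its integral is $225\pi/8$. Therefore \eqref{I} equals $225\pi^{12}/2^{14}=I$.

\end{document}
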